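\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{rem}[defi]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Var}{Var}

\title[The supercritical singular Kuramoto model]{Instantaneous clustering and breakdown of the mean-field limit in the supercritical singular Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The singular Kuramoto model couples oscillators through the force $\sin\theta/|\theta|_o^{2\alpha}$ with $0<\alpha<1$. For $\alpha\le\frac12$, Poyato proved that its kinetic version is well posed in measures and is the mean-field limit of the agent-based system. For $\alpha>\frac12$ he obtained existence only, and only for identical oscillators.

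We treat the whole range $\frac12<\alpha<1$ with arbitrary natural frequencies of finite variance. Empirical measures converge along subsequences to global weak solutions in which oscillators with the same phase share one velocity. For a residual set of initial data the limit is unique and stable. In contrast, from \emph{every} datum with smooth positive phase density and smooth mean frequency we construct a continuum of solutions. Each is a limit of the agent-based system and consists of finitely many clusters at every positive time. Thus uniqueness, stability and the mean-field limit fail at all such data, and $\alpha=\frac12$ is the exact threshold. In particular, the incoherent state can synchronize completely in finite time, whatever the coupling strength.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Models of collective dynamics explain how the ordered motion of a large population arises from rules for pairs of agents. Synchronization is a basic example, and the Kuramoto model \cite{Ku} is its standard description. When the population is large, one replaces the agents by a probability distribution that solves a kinetic equation. Whether this replacement is legitimate depends on the regularity of the interaction.

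We study this question for the model that Park, Poyato and Soler \cite{PPS} derived from a Hebbian learning rule:
\begin{equation}\label{E-discrete}
\dot\theta_i=\Omega_i+\frac KN\sum_{j=1}^Nh(\theta_j-\theta_i),\qquad h(\theta)=\frac{\sin\theta}{|\theta|_o^{2\alpha}}.
\end{equation}
Here $\theta_i$ are the phases, $\Omega_i$ the natural frequencies, $K>0$ the coupling strength, and $|\theta|_o$ the distance from $\theta$ to $2\pi\mathbb Z$. The force is continuous in the \emph{subcritical} regime $0<\alpha<\frac12$, has a jump in the \emph{critical} regime $\alpha=\frac12$, and is unbounded in the \emph{supercritical} regime $\frac12<\alpha<1$. The formal limit of \eqref{E-discrete} as $N\to\infty$ is
\begin{equation}\label{E-kinetic}
\partial_tf+\partial_\theta\big((\Omega-K\,h*\rho)f\big)=0,\qquad \rho=\int_\R f\,d\Omega .
\end{equation}

For the classical coupling the limit was justified in \cite{La}. Poyato \cite{Po} extended it to $\alpha\le\frac12$ by means of Filippov flows. He proved existence and uniqueness of measure-valued solutions together with the Dobrushin estimate
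\begin{equation}\label{E-Dobrushin}
W_2(f^1_t,f^2_t)\le e^{Ct}\,W_2(f^1_0,f^2_0).
\end{equation}
Hence the empirical measures converge at all times whenever they converge initially. In the supercritical regime he constructed weak solutions for identical oscillators by a limit of vanishing inertia \cite[Section 7]{Po}. Non-identical oscillators, uniqueness and the mean-field limit were not covered there.

The later theories for related heterogeneous models \cite{CZ,PP}, like those for the aggregation equation \cite{CDFLS,CJLV}, require a semiconvex potential, which here means $\alpha\le\frac12$. Beyond that value the force is attractive and more singular than the one-dimensional Coulomb force, so the modulated energy method for repulsive forces \cite{Se} does not apply. See \cite{NgS} for recent work on mean-field limits with singular forces. Instantaneous concentration of mass for aggregation equations was obtained in \cite{Do} from unbounded data. We know of no result that decides uniqueness or the mean-field limit for \eqref{E-discrete} at smooth data when $\alpha>\frac12$.

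This paper decides both, for all $\alpha\in(\frac12,1)$ and $K>0$. Our first result is global existence for every initial datum with finite second moment (Theorem \ref{T-existence}). The solutions are subsequential limits of empirical measures. They inherit from \eqref{E-discrete} the property that oscillators with the same phase move together, and for identical oscillators they are weak solutions in the sense of \cite{Po}. As a consequence, no positive classical solution of \eqref{E-kinetic}, except the incoherent state, is a limit of \eqref{E-discrete} (Corollary \ref{C-classical}). Our second result is that uniqueness of the limit, stability and the full mean-field limit do extend to the supercritical regime for a residual set of data (Theorem \ref{T-generic}).

Our third and main result shows that these properties fail at every datum for which
$$
\rho_0=\int_\R f_0\,d\Omega\quad\text{and}\quad j_0=\int_\R\Omega f_0\,d\Omega\quad\text{are smooth, and}\quad\rho_0>0 .
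$$
From any such datum there is a continuum of limits of \eqref{E-discrete}, each of the form
$$
f_t=\sum_{i=1}^{n(t)}\mu_i(t)\,\delta_{\theta_i(t)}\otimes g_i(t),\qquad n(t)<\infty\ \text{ for all }t>0
$$
(Theorem \ref{T-main}). For $t>0$ they solve a finite system of ordinary differential equations with sticky collisions, so the non-uniqueness is not caused by a permissive notion of solution. Together with \cite{Po}, this shows that the mean-field limit holds for all data if and only if $\alpha\le\frac12$. Our fourth result is that the incoherent state can collapse to a single cluster in a time of order $1/K$ (Theorem \ref{T-synchro}).

Let us describe the construction. For identical oscillators, the $j$-th Fourier mode of a perturbation of the uniform state grows at a rate of order $|j|^{2\alpha-1}$. This alone does not give non-uniqueness, because an unstable mode saturates once the displacement reaches its wavelength. The small scales must seed the larger ones, all the way from scale zero. We therefore reverse time. The dynamics then becomes a contraction, and we may split a cluster whenever we wish. A row of clusters of mass $\ell$ differs from a continuous distribution by a stress of size $\ell^{3-2\alpha}$. By splitting some clusters earlier than others, we shape this stress so that it cancels the error accumulated so far. After infinitely many splittings the prescribed datum is reached exactly.

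Several ideas have precedents. Helmers, Niethammer and Vel\'azquez \cite{HNV} proved non-uniqueness for a backward parabolic coarsening model on an infinite lattice. Eichenberg \cite{Ei} built special solutions of such models by reversing time and inserting particles, which is the closest antecedent of our method. Cancelling an error by a small-scale stress is the principle of convex integration \cite{DS}, and an inverse cascade from infinite frequency was used in \cite{CDP} to branch off smooth Navier--Stokes solutions. The monotone description of sticky particles follows \cite{NS}; see also \cite{LT}. For singular alignment models, uniqueness at atomic data and forced monokineticity were proved in \cite{MP} and \cite{FP}, respectively.

Section \ref{S-clusters} introduces the notions of solution. Existence is proved in Section \ref{S-existence} and generic uniqueness in Section \ref{S-generic}. Section \ref{S-main} contains the main construction, and Section \ref{S-synchro} applies it to the incoherent state. Appendix \ref{A-quadrature} collects some quadrature estimates.

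We use the following notation.
\begin{enumerate}
\item Throughout, $\alpha\in(\frac12,1)$ and $\gamma:=2\alpha-1\in(0,1)$. In the proofs we take $K=1$, by rescaling $t$ and $\Omega$.
\item $\T=\R/2\pi\mathbb Z$ is the circle of phases and $\Sb=\R/\mathbb Z$ the circle of labels. The norm and scalar product of $L^2(0,1)$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$.
\item $\PP$ is the space of probability measures on $\T\times\R$ with finite second moment, with the Wasserstein distance $W_2$. The marginals of $f\in\PP$ are $\rho$ and $g$. Curves in $\PP$ are said to converge when they do so locally uniformly on $[0,\infty)$.
\item We set $h(0):=0$, $\psi:=-h'$ and $W(\theta):=\int_0^\theta h$. The potential $W$ is continuous, periodic, even and non-negative.
\end{enumerate}

\section{Clusters and measure-valued solutions}\label{S-clusters}

In this section we record the monotonicity of the kernel, describe the agent-based dynamics and define the macroscopic solutions.

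\subsection{Properties of the kernel}

\begin{lem}\label{L-kernel}
On $(0,2\pi)$ the function $\psi$ is locally Lipschitz, and
\begin{equation}\label{E-psi}
c|\theta|_o^{-1-\gamma}\le\psi(\theta)\le C|\theta|_o^{-1-\gamma},\qquad|\psi'(\theta)|\le C|\theta|_o^{-2-\gamma}.
\end{equation}
For $x,z\in(0,2\pi)$, the quantity $\mathfrak d(x,z):=(h(z)-h(x))(x-z)$ satisfies
\begin{gather}
\mathfrak d(x,z)\ge c\,(|z|_o+|x-z|)^{-1-\gamma}(x-z)^2,\label{E-coercive}\\
|z|_o\,\big|h(x)-h(z)+\psi(z)(x-z)\big|\le C\,\mathfrak d(x,z).\label{E-remainder}
\end{gather}
\end{lem}

\begin{proof}
On $(0,\pi]$ we have $\psi(\theta)=\theta^{-2-\gamma}(\gamma\sin\theta+\sin\theta-\theta\cos\theta)>0$, and $\psi(2\pi-\theta)=\psi(\theta)$. This gives \eqref{E-psi}, and \eqref{E-coercive} follows by integration.

For \eqref{E-remainder} we may assume $z\le\pi$ by symmetry. If $|x-z|\le z/2$, the left side is at most $Cz^{-1-\gamma}(x-z)^2$ by Taylor's formula, and \eqref{E-coercive} applies. Otherwise $z<2|x-z|$. Moreover, $[z/2,z]$ or $[z,3z/2]$ lies between $x$ and $z$, so $|h(x)-h(z)|\ge cz^{-\gamma}\ge cz\psi(z)$. Thus both $z|h(x)-h(z)|$ and $z\psi(z)|x-z|$ are at most $C\mathfrak d(x,z)$.
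\end{proof}

Inequality \eqref{E-remainder} will play the role that commutator estimates play in \cite{Se}.

\subsection{Cluster solutions}

\begin{defi}\label{D-cluster}
A measure in $\PP$ is \emph{clustered} if it has the form $\sum_{i=1}^n\mu_i\delta_{\theta_i}\otimes g_i$, with distinct $\theta_i\in\T$, masses $\mu_i>0$ and probability measures $g_i$. The \emph{cluster solution} issued from it keeps $\mu_i$ and $g_i$ fixed and solves
\begin{equation}\label{E-cluster}
\dot\theta_i=\int_\R\Omega\,dg_i+K\sum_{j\ne i}\mu_jh(\theta_j-\theta_i)
\end{equation}
until some phases meet. These clusters are then merged and the procedure is repeated.
\end{defi}

Let $\KK$ be the set of non-decreasing maps $X:\R\to\R$ with $X(m+1)=X(m)+2\pi$. Every $f\in\PP$ can be written as $(X,\id)_\#\nu$, where $X\in\KK$ is a quantile function of $\rho$ and $\nu$ is a probability measure on $\Sb\times\R$ whose first marginal is Lebesgue measure. Let $a(m)$ be the conditional mean of $\Omega$ under $\nu$, and set
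$$
F(X)(m):=\int_\Sb h(X(m')-X(m))\,dm',\qquad E(X):=\frac12\iint_{\Sb^2}W(X(m)-X(m'))\,dm\,dm'.
$$
A cluster solution reads $f_t=(X_t,\id)_\#\nu$, where $\nu$ is fixed and $X_t\in\KK$ is a step function with
\begin{equation}\label{E-Lagrangian}
\dot X=\Pi_ta+F(X).
\end{equation}
Here $\Pi_t$ averages over the labels of each cluster. Since $\frac d{dt}E(X)=-\langle F(X),\dot X\rangle$, Young's inequality gives
\begin{equation}\label{E-energy}
\int_0^t\|\dot X\|^2\le t\|a\|^2+2\big(E(X_0)-E(X_t)\big).
\end{equation}
As $E$ is bounded, the phases have limits at the end of any bounded interval without collisions. There are at most $n-1$ mergers, so cluster solutions are global and unique.

Filippov solutions of \eqref{E-discrete} were constructed in \cite{PPS} by this continuation procedure. There are no others.

\begin{lem}\label{L-Filippov}
The empirical measure $\mu^N_t=\frac1N\sum_i\delta_{(\theta_i(t),\Omega_i)}$ of any Filippov solution of \eqref{E-discrete} is a cluster solution.
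\end{lem}

\begin{proof}
Let $\mathcal C_i(t)$ be the set of oscillators that have the same phase as the $i$-th. The sum over $\mathcal C_i(t)$ of the right sides of \eqref{E-discrete} is continuous at the current configuration, because the internal forces cancel. It therefore takes a single value on the Filippov set. Two absolutely continuous functions have the same derivative almost everywhere on the set where they agree. Hence, for a.e.\ $t$,
$$
\dot\theta_i=\frac1{\#\mathcal C_i(t)}\sum_{j\in\mathcal C_i(t)}\Omega_j+\frac1N\sum_{j\notin\mathcal C_i(t)}h(\theta_j-\theta_i).
$$
It remains to prove that clusters do not break. Fix $\mathcal C=\mathcal C_i(t_0)$, lift its phases so that they agree at $t_0$, and let $\mathcal V(t)$ be their variance. For $t$ near $t_0$ the other oscillators stay at a positive distance. Therefore
$$
\dot{\mathcal V}\le C\mathcal V^{1/2}-c\sum_{i,j\in\mathcal C}|\theta_i-\theta_j|^{1-\gamma}\le C\mathcal V^{1/2}-c\mathcal V^{(1-\gamma)/2}\le0,
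$$
and $\mathcal V$ remains zero.
\end{proof}

\subsection{Types of measure-valued solutions}

\begin{defi}\label{D-weak}
A curve $f\in C([0,\infty),\PP)$ is a \emph{sticky weak solution} if there is a Borel function $v=v(t,\theta)$, with $\int_0^T\!\int v^2d\rho_t\,dt<\infty$ for all $T$, such that $\partial_tf+\partial_\theta(vf)=0$ in distributions and
\begin{equation}\label{E-velocity}
\int v\varphi\,d\rho_t=\int\Omega\,\varphi(\theta)\,df_t-\frac K2\iint h(\theta-\theta')(\varphi(\theta)-\varphi(\theta'))\,d\rho_t\,d\rho_t
\end{equation}
for a.e.\ $t$ and all $\varphi\in C^1(\T)$.
\end{defi}

The last integrand is continuous, being $O(|\theta-\theta'|_o^{1-\gamma})$. For $g=\delta_0$ this is the symmetrized weak form of \eqref{E-kinetic} used in \cite[Section 7]{Po}. For general $g$, the frequency $\Omega$ in the velocity of \eqref{E-kinetic} is replaced by its mean over the oscillators with the same phase, as in \eqref{E-cluster}. Cluster solutions are sticky weak solutions.

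\begin{defi}
For $f_0\in\PP$, we denote by $\Sol(f_0)$ the set of all limits of sequences of cluster solutions whose initial data converge to $f_0$.
\end{defi}

We shall see in Corollary \ref{C-particles} that $\Sol(f_0)$ is exactly the set of limits of the agent-based system.

\section{Existence of weak measure-valued solutions}\label{S-existence}

The energy inequality provides compactness, and the ordering of the phases identifies the limit.

\begin{theo}\label{T-existence}
Let $\alpha\in(\frac12,1)$, $K>0$ and $f_0\in\PP$. Every sequence of cluster solutions $f^N$ with $f_0^N\to f_0$ has a convergent subsequence, and the limit is a sticky weak solution. In particular, $\Sol(f_0)$ is non-empty.
\end{theo}

\begin{proof}
$\bullet$ \textit{Step 1: Compactness.} Write $f^N_t=(X^N_t,\id)_\#\nu^N$ with $0\le X_0^N\le2\pi$ on $(0,1)$. The second marginals of $\nu^N$ converge in $W_2$, so $\nu^N\to\nu$ in $W_2$ along a subsequence. By \eqref{E-energy}, $X^N$ is bounded in $H^1(0,T;L^2)$ for every $T$. Each $X^N_t$ is monotone with oscillation at most $2\pi$ on $(0,1)$. By the theorems of Helly and Arzel\`a--Ascoli, a further subsequence converges to some $X$, strongly in $C([0,T],L^2)$ and weakly in $H^1(0,T;L^2)$, for every $T$.

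Set $f_t:=(X_t,\id)_\#\nu$. The distance from $f^N_t$ to $(X_t,\id)_\#\nu^N$ is at most $\|X^N_t-X_t\|$. The latter measure tends to $f_t$, since $X_t$ is continuous outside a countable set. Equicontinuity in time makes the convergence locally uniform.

$\bullet$ \textit{Step 2: The limiting equation.} For a.e.\ $(m,m')$, the derivatives $\dot X_t(m)$ and $\dot X_t(m')$ agree at a.e.\ time at which the two phases agree. By Fubini's theorem, for a.e.\ $t$ the function $\dot X_t$ is a.e.\ constant on each interval where $X_t$ is constant. Since $X_t$ is monotone, it follows that $\dot X_t=v(t,X_t)$, where $v$ is the conditional mean of $\dot X$ given time and phase. The chain rule gives $\partial_tf+\partial_\theta(vf)=0$.

Finally, $f^N$ satisfies \eqref{E-velocity} with left side $\langle\dot X^N,\varphi(X^N)\rangle$. This converges weakly in time to $\langle\dot X,\varphi(X)\rangle$, and the right side converges for every $t$. Clustered measures are dense in $\PP$, so the last assertion follows.
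\end{proof}

The averaging of frequencies in Definition \ref{D-weak} is thus forced by the agent-based model. It is incompatible with the classical reading of \eqref{E-kinetic}.

\begin{cor}\label{C-classical}
Let $f$ be a positive continuous distributional solution of \eqref{E-kinetic} on $[0,T)$, such that $\rho$ and $j=\int\Omega f\,d\Omega$ are continuous. If $f$ agrees on $[0,T)$ with an element of $\Sol(f_0)$, then $f=\frac1{2\pi}g(\Omega)$.
\end{cor}

\begin{proof}
By \eqref{E-velocity}, $v=j/\rho-h*\rho$. Subtracting the two continuity equations, we find that $(\Omega-j/\rho)f$ does not depend on $\theta$. For $\Omega=(j/\rho)(t,\theta_0)$ it vanishes at $\theta_0$, and hence for all $\theta$. Since $f>0$, the quotient $j/\rho$ does not depend on $\theta$. Then neither does $f$.
\end{proof}

\section{Uniqueness and mean-field limit for generic initial data}\label{S-generic}

We first prove stability at clustered data and then apply Baire's theorem.

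\begin{pro}\label{P-stability}
If $f_0$ is clustered, then $\Sol(f_0)$ consists of the cluster solution only.
\end{pro}

\begin{proof}
Take a convergent sequence $(X^N,\nu^N)\to(X,\nu)$ as in the proof of Theorem \ref{T-existence}. Now $X_0$ is a step function. The constants below do not depend on $s$ or $N$.

$\bullet$ \textit{Step 1: Short-time displacement.} If $z$ is one of the finitely many differences of values of $X_0$, then $W(z)-W(x)\le C|x-z|$ for all $x$. Indeed, either $W(z)=0$, or $W$ is Lipschitz near $z$. Hence $E(X_0)-E(X_s)\le C\|X_s-X_0\|$. By \eqref{E-energy}, the finite number $Q:=\limsup_N\int_0^s\|\dot X^N\|^2$ satisfies $Q\le Cs+C\sqrt{sQ}$, so $Q\le Cs$. In view of \eqref{E-Lagrangian}, for each $s>0$ and all large $N$,
\begin{equation}\label{E-short}
\sup_{t\le s}\|X^N_t-X_0\|\le Cs,\qquad\int_0^s\|F(X^N_t)\|\,dt\le Cs.
\end{equation}

$\bullet$ \textit{Step 2: Fast merging.} Fix $m_0<m_1<m_2<m_3$ in the interior of an interval on which $X_0$ is constant, and let $s$ be small. By monotonicity and \eqref{E-short}, $X^N_t(m_3)-X^N_t(m_0)\le Cs$ for $t\le s$.

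Suppose that $X^N_s(m_1)<X^N_s(m_2)$. Clusters do not break, so the same holds at each $t\le s$. Choose $\theta_*$ strictly between $X^N_t(m_1)$ and $X^N_t(m_2)$ that is not the phase of a cluster, and let $\varphi(\theta)\in(0,2\pi)$ represent $\theta-\theta_*$. Since $h$ is odd,
$$
\langle F(X^N_t),\varphi(X^N_t)\rangle=-\frac12\iint x\,h(x)\,dm\,dm',\qquad x=\varphi(X^N_t(m))-\varphi(X^N_t(m')).
$$
We have $xh(x)\le C$ on $(-2\pi,2\pi)$. For $m\in(m_0,m_1)$ and $m'\in(m_2,m_3)$ we have $x\ge2\pi-Cs$, so $xh(x)\le-cs^{-\gamma}$. Thus $\|F(X^N_t)\|\ge cs^{-\gamma}-C$ on $[0,s]$, which contradicts \eqref{E-short} if $s$ is small. We conclude that, for every $t>0$,
\begin{equation}\label{E-merged}
X^N_t(m_1)=X^N_t(m_2)\quad\text{for all large }N.
\end{equation}

$\bullet$ \textit{Step 3: Identification.} By \eqref{E-merged}, $X_t$ is constant on each interval on which $X_0$ is. While the corresponding phases remain distinct, \eqref{E-velocity} reduces to \eqref{E-cluster}. So the limit is the cluster solution up to the first collision. We restart the argument at that time, and do so finitely often.
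\end{proof}

\begin{cor}\label{C-particles}
For every $f_0\in\PP$ and $f\in\Sol(f_0)$ there are Filippov solutions of \eqref{E-discrete}, one for each $N\in\mathbb N$, whose empirical measures converge to $f$.
\end{cor}

\begin{proof}
Every element of $\PP$ is a limit of $N$-point empirical measures. If $f$ is a cluster solution, the claim therefore follows from Lemma \ref{L-Filippov}, Theorem \ref{T-existence} and Proposition \ref{P-stability}. A diagonal argument gives the general case.
\end{proof}

\begin{theo}\label{T-generic}
Let $\alpha\in(\frac12,1)$ and $K>0$. There is a dense $G_\delta$ subset of $\PP$ such that, for each $f_0$ in it:
\begin{enumerate}
\item $\Sol(f_0)$ has a single element $f$, and $\rho_t$ is purely atomic for all $t>0$.
\item If $f^N_0\to f_0$ and $f^N\in\Sol(f_0^N)$, then $f^N\to f$. In particular, the mean-field limit holds along every sequence of empirical measures with $\mu^N_0\to f_0$.
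\end{enumerate}
The same is true within the class of identical oscillators.
\end{theo}

\begin{proof}
Fix a metric for the convergence of curves. Let $\mathcal O_j$ be the union of the open balls $B\subset\PP$ with the following two properties. Any two cluster solutions issued from $B$ are within distance $1/j$. There is $n=n(B)$ such that each of them has, at time $1/j$, at most $n$ clusters that together carry mass at least $1-1/j$.

A small ball around a clustered measure has the first property by Proposition \ref{P-stability}, and the second by \eqref{E-merged}, in both cases by contradiction and compactness. Hence $\mathcal O_j$ is open and dense. The second property persists at later times, and both pass to limits. The set $\bigcap_j\mathcal O_j$ is as required. The argument applies verbatim in the closed subspace $\{g=\delta_0\}$.
\end{proof}

\section{Non-uniqueness for smooth initial data}\label{S-main}

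We call $f_0\in\PP$ \emph{regular} if $\rho_0$ and $j_0=\int_\R\Omega f_0(\cdot,d\Omega)$ have $C^\infty$ densities and $\rho_0>0$. Regular data are dense in $\PP$. In this section we fix one of them and write $f_0=(X^*,\id)_\#\nu$. Then $X^*$ is smooth, $\partial_mX^*>0$, and $a=(j_0/\rho_0)\circ X^*$ is smooth. Constants depend only on $\alpha$, $X^*$ and $a$.

We work in the reversed time $\tau=-t<0$. The aim is a curve of step functions that tends to $X^*$ as $\tau\uparrow0$. We first define the reversed flow and a smooth profile that it should follow. We then estimate the deviation from this profile and show how to reduce it by splitting clusters.

\subsection{The reversed flow}

Let $P$ be a partition of $\Sb$ into at least two arcs, called cells, with lengths $\mu_i$ and midpoints $m_i$. Let $\KK_P$ consist of the maps in $\KK$ that are constant on the cells, lifted to $\R$. Such a map is \emph{separated} if different cells have different phases. For a function $\xi$, we write $\Pi_P\xi$ for the step function of its cell averages, and $\xi_P$ for the step function of its midpoint values.

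\begin{lem}\label{L-reversed}
For every $X^0\in\KK_P$ and $\tau_0\in\R$ there is a continuous curve $X:[\tau_0,\infty)\to\KK_P$ with $X(\tau_0)=X^0$ which, for $\tau>\tau_0$, is separated and solves
\begin{equation}\label{E-reversed}
\partial_\tau X=-\Pi_Pa-F(X).
\end{equation}
\end{lem}

\begin{proof}
The set $\KK_P$ is a closed convex polyhedron whose interior consists of the separated maps. Since $W$ is concave on $[0,2\pi]$, the functional $\langle a,X\rangle-E(X)$ is convex and continuous on $\KK_P$. Extend it by $+\infty$. In the interior its $L^2$ gradient is $\Pi_Pa+F(X)$. On the boundary its subdifferential is empty, because $h(0^+)=+\infty$ makes its derivative towards any interior point equal to $-\infty$.

A proper convex lower semicontinuous functional has a continuous gradient curve from each point of its domain, and at every later time this curve lies in the domain of the subdifferential \cite[Th\'eor\`eme 3.2]{Br}. This is the required curve.
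\end{proof}

At any time we may refine $P$ and restart the flow. Read in the direction of increasing $t$, the resulting curve solves \eqref{E-Lagrangian}, and the cells created by a refinement collide and merge at that instant. It is therefore a piece of a cluster solution.

\subsection{Scales and the reference profile}

Let $\kappa:=\min\{\gamma,1-\gamma\}$. For $k\in\mathbb N$, let $P_k$ be the partition into dyadic arcs of length $2^{-k}$, and set
$$
\ell_k:=2^{-k},\qquad\lambda_k:=\ell_k^{-\kappa/15},\qquad\eps_k^2:=\lambda_k^{-10}\ell_k^{2-\gamma}.
$$
We omit the index $k$ when it is clear. These choices give
\begin{equation}\label{E-scales}
\lambda^5\ell^2\le\eps^2,\qquad\lambda^5\ell^{3-2\gamma}\le\eps^2,\qquad\ell\le\lambda^{-30},\qquad\eps_k\le C\eps_{k+1}.
\end{equation}
Define times $\tau_k\uparrow0$ by
$$
\tau_k:=-\sum_{l\ge k}\big(\lambda_l^{-\gamma/2}+\lambda_l^{-5}\big),\qquad\tau_k':=\tau_k+\lambda_k^{-\gamma/2}.
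$$
Then $|\tau_k|\le C\lambda_k^{-\gamma/2}$. Stage $k$ consists of a \emph{waiting phase} $(\tau_k,\tau_k')$ and a \emph{control phase} $(\tau_k',\tau_{k+1})$, the latter of length $\lambda^{-5}$.

An \emph{interface} of a partition is a point where two cells of different lengths meet. We say that $P$ is \emph{admissible} at stage $k$ if it is obtained from $P_k$ by halving some cells and has at most $4\lambda^5$ interfaces. Let $\sigma_P$ be the step function equal to $\mu_i^{2-\gamma}$ on the $i$-th cell. With $\beta:=1-2^{\gamma-2}$, its two possible values are $\ell^{2-\gamma}$ and $(1-\beta)\ell^{2-\gamma}$. We define its nominal value by
$$
\bar\sigma(\tau):=\ell^{2-\gamma}\ \text{ on }(\tau_k,\tau_k'),\qquad\bar\sigma(\tau):=(1-\tfrac\beta2)\,\ell^{2-\gamma}\ \text{ on }(\tau_k',\tau_{k+1}).
$$
Finally, let
\begin{equation}\label{E-b}
b:=\sum_{j\ge0}\Big(\int_j^{j+1}s^{1-\gamma}ds-\frac{j^{1-\gamma}+(j+1)^{1-\gamma}}2\Big).
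\end{equation}
The series converges, and $b>0$ by strict concavity. Primes on functions of $m$ denote $\partial_m$.

\begin{lem}\label{L-reference}
There are $\tau_*<0$ and $Z:[\tau_*,0]\to\KK$ with $Z(0)=X^*$ and $Z'\ge c>0$, such that $Z-2\pi m$ is Lipschitz in $\tau$ with values in every $C^p(\Sb)$, and
\begin{equation}\label{E-reference}
\partial_\tau Z=-a-F(Z)+\bar\sigma w'+R,\qquad w:=b\,(Z')^{-\gamma},
\end{equation}
where $\|R\|_\infty\le C\ell_k^2$ during stage $k$.
\end{lem}

\begin{proof}
We have $F(Z)=-(h*\rho_Z)\circ Z$ with $\rho_Z=(Z^{-1})'$ and $h\in L^1(\T)$. Hence, for every $p$, the map $\mathcal G(\tau,Z):=-a-F(Z)+\bar\sigma(\tau)w'$ is Lipschitz from $C^{p+2}$ to $C^p$, uniformly in $\tau$, on bounded sets where $Z'\ge c$. Define
$$
Z^0:=X^*,\qquad Z^{j+1}(\tau):=X^*+\int_0^\tau\mathcal G(s,Z^j(s))\,ds,
$$
and fix an integer $q\ge60/(\kappa\gamma)$. On a short interval $[\tau_*,0]$ the iterates $Z^0,\dots,Z^q$ are well defined, with derivatives bounded below. By induction, $\|Z^j-Z^{j-1}\|_{C^p}\le C_p|\tau|^j$ for $j\le q$ and all $p$. Take $Z:=Z^q$. Then $R=\mathcal G(\tau,Z^{q-1})-\mathcal G(\tau,Z^q)$ is $O(|\tau|^q)$, and $|\tau_k|^q\le C\ell_k^2$.
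\end{proof}

From now on $k$ is so large that $\tau_k>\tau_*$.

\subsection{A priori estimates}

The linearizations of $F$ at $Z$ and at $Z_P$ are the symmetric operators
\begin{align*}
L\xi(m)&:=\int_\Sb\psi(Z(m+s)-Z(m))\,(\xi(m)-\xi(m+s))\,ds,\\
(L_P\xi)_i&:=\sum_{j\ne i}\mu_j\,\psi(Z(m_j)-Z(m_i))\,(\xi_i-\xi_j).
\end{align*}
Both annihilate constants. The next lemma identifies $\sigma_Pw$ as the stress produced by the clusters.

\begin{lem}\label{L-consistency}
Let $P$ be admissible at stage $k$ and $\|\xi\|_{C^2(\Sb)}\le1$. Then
\begin{gather}
\|F(Z_P)-F(Z)_P\|+\|L_P\xi_P-(L\xi)_P\|\le C\eps,\label{E-cons1}\\
\big|\langle F(Z_P),\xi_P\rangle-\langle F(Z),\xi\rangle-\langle\sigma_Pw,\xi'\rangle\big|\le C\eps^2.\label{E-cons2}
\end{gather}
If $P=P_k$, then also
\begin{equation}\label{E-cons3}
\|F(Z_P)-F(Z)_P+\ell^{2-\gamma}(w')_P\|_\infty\le C\ell^2.
\end{equation}
\end{lem}

\begin{proof}
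We use the quadrature errors $Q_i$ and the distances $d_i$ of Lemma \ref{L-quadrature}. Put $H_m(s):=h(Z(m+s)-Z(m))$. This function is $C^{1,1}$ away from $s=0$. Near $s=0$ it equals $\sgn(s)|s|^{-\gamma}B(m,s)$, where $B$ is smooth and
$$
B(m,0)=w(m)/b,\qquad\partial_sB(m,0)=w'(m)/(2b).
$$

On the $i$-th cell, $F(Z_P)-F(Z)_P=Q_i[H_{m_i}]$. The function $H_m$ is a bounded multiple of $\sgn(s)|s|^{-\gamma}$ plus a function of bounded variation that vanishes at $0$. The same is true of the integrand of $L\xi(m)$. Both differences in \eqref{E-cons1} are therefore $O(\ell+\ell^2d_i^{-1-\gamma})$ on the $i$-th cell. Their squared norms are $O(\ell^2+\lambda^5\ell^{3-2\gamma})=O(\eps^2)$.

If $P=P_k$, then $Q_i$ only sees the even part of $H_{m_i}$. That part is $\frac{w'(m_i)}{2b}|s|^{1-\gamma}$ plus a function that vanishes at $0$ and whose derivative has bounded variation. Since $d_i=\frac12$, we obtain \eqref{E-cons3}.

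For \eqref{E-cons2}, set $G_m(s):=\frac12H_m(s)(\xi(m)-\xi(m+s))$ and $I(m):=\int_\Sb G_m$. Since $h$ is odd,
$$
\langle F(Z),\xi\rangle=\int_\Sb I,\qquad\langle F(Z_P),\xi_P\rangle=\sum_i\mu_i\big(I(m_i)+Q_i[G_{m_i}]\big).
$$
We have $2I=\xi F(Z)+\big(h*(\rho_Z\,\xi\circ Z^{-1})\big)\circ Z$, which is bounded in $C^2$. So $\sum_i\mu_iI(m_i)=\int I+O(\ell^2)$. Moreover,
$$
G_m(s)=-\frac{(w\xi')(m)}{2b}\,|s|^{1-\gamma}+\widetilde G_m(s),
$$
where $\widetilde G_m(0)=0$ and $\partial_s\widetilde G_m$ has bounded variation, since $\partial_s^2\widetilde G_m=O(|s|^{-\gamma})$ near $0$. Thus $Q_i[G_{m_i}]=\mu_i^{2-\gamma}(w\xi')(m_i)+O(\ell^2d_i^{-\gamma})$. Summing gives \eqref{E-cons2} with an error $O(\lambda^5\ell^2)=O(\eps^2)$.
\end{proof}

We measure deviations in two seminorms that ignore constants:
$$
|u|_0^2:=\sum_{j\ne0}|\hat u_j|^2,\qquad|u|_{-3}^2:=\sum_{j\ne0}(2\pi j)^{-6}|\hat u_j|^2.
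$$
The second is dual to $\|\xi'''\|$ on functions of mean zero, and for these $\|\xi\|_{C^2}\le C\|\xi'''\|$.

\begin{lem}\label{L-linear}
We have $\|(L\xi)'\|_\infty\le C\|\xi\|_{C^2}$ and $|Lu|_{-3}\le C|u|_0$. For every absolutely continuous curve $u$ in $L^2(\Sb)$,
\begin{equation}\label{E-Garding}
\frac d{d\tau}|u|_{-3}\le C|u|_{-3}+|\partial_\tau u+Lu|_{-3}.
\end{equation}
\end{lem}

\begin{proof}
The kernel of $L$ and its $m$-derivative are $O(|s|^{-1-\gamma})$. Since $\gamma<1$, this gives the first bound and also $\|L\xi\|\le C\|\xi'\|$. The second bound follows by duality.

For \eqref{E-Garding}, we test with $\xi=(-\partial_m^2)^{-3}(u-\hat u_0)$. It suffices to prove that
$$
\langle u,L\xi\rangle=\langle\xi''',(L\xi)'''\rangle\ge-C\|\xi'''\|^2 .
$$
Split $\psi=\psi_0+\psi_1$, where $\psi_0\ge0$ is the product of $\psi$ with a smooth even cut-off supported in $\{|\theta|_o<1\}$ and equal to $1$ near $0$. Write $L=L_0+L_1$ accordingly. The operator
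$$
L_1\xi=\xi\,(\psi_1*\rho_Z)\circ Z-\big(\psi_1*(\rho_Z\,\xi\circ Z^{-1})\big)\circ Z
$$
is bounded on $H^3$. All $m$-derivatives of the kernel of $L_0$ are $O(|s|^{-1-\gamma})$. By Leibniz's rule, $(L_0\xi)'''-L_0\xi'''$ is a sum of operators with such kernels applied to $\xi$, $\xi'$ and $\xi''$, so its norm is at most $C\|\xi'''\|$. Finally, $\langle L_0\xi''',\xi'''\rangle\ge0$.
\end{proof}

\begin{lem}\label{L-error}
Let $X$ solve \eqref{E-reversed} during part of stage $k$, with $P$ admissible. Set $u:=X-Z_P$ and $D:=\langle F(X)-F(Z_P),u\rangle$. Then $D\ge0$ and
\begin{gather}
\frac12\frac d{d\tau}|u|_0^2+D\le C\eps|u|_0,\label{E-strong}\\
\big|\partial_\tau u+Lu-\partial_m((\sigma_P-\bar\sigma)w)\big|_{-3}\le C\big(D+\eps|u|_0+\eps^2\big).\label{E-weak}
\end{gather}
In the waiting phase with $P=P_k$, the factor $\eps$ in \eqref{E-strong} can be replaced by $\ell^2$.
\end{lem}

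\begin{proof}
For $i\ne j$, let $z_{ij}\in(0,2\pi)$ represent $Z(m_j)-Z(m_i)$. Then $x_{ij}:=z_{ij}+u_j-u_i$ also lies in $(0,2\pi)$, because $X$ is separated. Symmetrizing, we get
\begin{equation}\label{E-D}
D=\frac12\sum_{i\ne j}\mu_i\mu_j\,\mathfrak d(x_{ij},z_{ij})\ge0 .
\end{equation}
By \eqref{E-reversed} and \eqref{E-reference}, $\partial_\tau u=-(F(X)-F(Z_P))+r$, where
$$
r:=(a_P-\Pi_Pa)+(F(Z)_P-F(Z_P))-\bar\sigma(w')_P-R_P .
$$
The first and last terms of $r$ are $O(\ell^2)$. Thus $\|r\|\le C\eps$ by \eqref{E-cons1}, and $\|r\|\le C\ell^2$ in the waiting phase with $P=P_k$ by \eqref{E-cons3}. Since $F(X)$ and $F(Z_P)$ have mean zero, \eqref{E-strong} follows.

Now let $\|\xi\|_{C^2}\le1$, so that $\Pi_P\xi-\xi_P=O(\ell^2)$. By \eqref{E-cons2} and the midpoint rule,
$$
\langle r,\xi\rangle=\langle r,\xi_P\rangle+O(\eps^2)=-\langle(\sigma_P-\bar\sigma)w,\xi'\rangle+O(\eps^2).
$$
Next we have $|(\Pi_P\xi)_i-(\Pi_P\xi)_j|\le C|z_{ij}|_o$. Symmetrizing and using \eqref{E-remainder} and \eqref{E-D}, we obtain
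$$
\big|\langle F(X)-F(Z_P)-L_Pu,\Pi_P\xi\rangle\big|\le CD .
$$
Finally, $L_P$ has norm $O(\ell^{-\gamma})$ on $L^\infty$, and $L\xi$ is Lipschitz. Together with \eqref{E-cons1}, this gives $\|L_P\Pi_P\xi-L\xi\|\le C\eps$. Both $L_P\Pi_P\xi$ and $L\xi$ have mean zero, so
$$
\big|\langle L_Pu,\Pi_P\xi\rangle-\langle u,L\xi\rangle\big|\le C\eps|u|_0 .
$$
These three estimates prove \eqref{E-weak}.
\end{proof}

\subsection{One stage of the iteration}

Our induction hypothesis is
\begin{equation}\label{E-H}\tag{$H_k$}
X(\tau_k)\in\KK_{P_k},\qquad|(X-Z_{P_k})(\tau_k)|_0\le\eps_k,\qquad|(X-Z_{P_k})(\tau_k)|_{-3}\le\lambda_k\eps_k^2 .
\end{equation}

\begin{pro}\label{P-stage}
There is $k_0$ with the following property. If $k\ge k_0$ and \eqref{E-H} holds, then there is an admissible partition $P$ such that the reversed flow, run with $P_k$ on $[\tau_k,\tau_k']$ and with $P$ on $[\tau_k',\tau_{k+1}]$, satisfies $(H_{k+1})$. Moreover, $|X-Z|_0\le C\eps_k$ throughout the stage.
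\end{pro}

\begin{proof}
$\bullet$ \textit{Step 1: The waiting phase.} Here $u=X-Z_{P_k}$ and $\sigma_{P_k}=\bar\sigma$. By \eqref{E-strong}, $|u|_0\le2\eps$ and $\int D\,d\tau\le C\eps^2$. Then \eqref{E-weak} and \eqref{E-Garding} give
\begin{equation}\label{E-wait}
|u|_{-3}\le C\lambda\eps^2\quad\text{on }[\tau_k,\tau_k'].
\end{equation}
As $u$ is constant on cells of length $\ell$, its oscillation is at most $2\ell^{-1/2}|u|_0\le4\lambda^{-5}\le\lambda^{-1}$. If two labels within distance $\lambda^{-1}$ lie in cells $i\ne j$, it follows that $|z_{ij}|_o+|x_{ij}-z_{ij}|\le C\lambda^{-1}$. By \eqref{E-D}, \eqref{E-coercive} and Parseval's identity,
$$
D\ge c\lambda^{1+\gamma}\int_{|s|\le1/\lambda}\|u(\cdot+s)-u\|^2ds\ge c\lambda^\gamma\sum_{|j|\ge\lambda}|\hat u_j|^2\ge c\lambda^\gamma\big(|u|_0^2-C\lambda^6|u|_{-3}^2\big).
$$
We insert this and \eqref{E-wait} in \eqref{E-strong}, with $\ell^2\le\eps^2$ in place of $\eps$, and obtain
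$$
\frac d{d\tau}|u|_0^2\le-c\lambda^\gamma|u|_0^2+C\lambda^\gamma(\lambda^4\eps^2)^2 .
$$
The phase lasts $\lambda^{-\gamma/2}$, and $\eps$ is a fixed negative power of $\lambda$. Hence the final value $u^*$ of $u$, normalized to have mean zero, satisfies
\begin{equation}\label{E-ustar}
\|u^*\|\le\eps\,e^{-c\lambda^{\gamma/2}}+C\lambda^4\eps^2\le C\lambda^4\eps^2 .
\end{equation}

$\bullet$ \textit{Step 2: Choice of the partition.} Let $V(m):=\int_0^mu^*$, which is periodic, let $w^*:=w(\tau_k')$, and set
$$
p:=\frac12+\frac{\lambda^5\,V}{\beta\,\ell^{2-\gamma}\,w^*}.
$$
By \eqref{E-ustar} and the definition of $\eps$, we have $|p-\frac12|\le C/\lambda$. So $0\le p\le1$ for large $k$.

Divide $\Sb$ into $J:=\lceil\lambda^5\rceil$ arcs of length at most $2/J$, each a union of cells of $P_k$. In each arc choose an initial run of cells whose total length is within $\ell$ of the integral of $p$ over the arc. Let $S$ be the union of these runs. By construction and \eqref{E-scales},
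\begin{equation}\label{E-mixing}
|\langle p-\mathbf 1_S,\phi\rangle|\le C(J^{-1}+J\ell)\|\phi\|_{C^1}\le C\lambda^{-5}\|\phi\|_{C^1}.
\end{equation}
Let $P$ be obtained by halving the cells in $S$. It has at most $2J$ interfaces, so it is admissible.

In the control phase $\sigma_P-\bar\sigma=\beta\ell^{2-\gamma}(\frac12-\mathbf 1_S)$, and therefore
$$
(\sigma_P-\bar\sigma)w+\lambda^5V=\beta\ell^{2-\gamma}\big[(\tfrac12-\mathbf 1_S)(w-w^*)+(p-\mathbf 1_S)w^*\big].
$$
There $\|w-w^*\|_\infty\le C\lambda^{-5}$. Testing against $\xi'$ and using \eqref{E-mixing}, we find
\begin{equation}\label{E-control}
\big|\partial_m((\sigma_P-\bar\sigma)w)+\lambda^5u^*\big|_{-3}\le C\lambda^{-5}\ell^{2-\gamma}=C\lambda^5\eps^2 .
\end{equation}

$\bullet$ \textit{Step 3: The control phase.} Now $u=X-Z_P$. When cells are halved, the midpoint sample of $Z$ changes by a function that is $O(\ell)$ and has mean $O(\ell^2)$ on each old cell. Thus
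\begin{equation}\label{E-jump}
\text{halving cells changes $u$ by $O(\ell)$ in $|\cdot|_0$ and by $O(\ell^2)$ in $|\cdot|_{-3}$.}
\end{equation}
By \eqref{E-strong}, \eqref{E-ustar} and \eqref{E-scales}, during the control phase
\begin{equation}\label{E-L2}
|u|_0\le C(\lambda^4\eps^2+\ell+\lambda^{-5}\eps)\le C\eps/\lambda,\qquad\int D\,d\tau\le C\eps^2 .
\end{equation}
Set $\tilde u:=u-(1-\lambda^5(\tau-\tau_k'))u^*$. Then $|\tilde u(\tau_k')|_{-3}\le C\ell^2$ and $\tilde u(\tau_{k+1})=u(\tau_{k+1})$. We combine \eqref{E-weak}, \eqref{E-control} and the bound $|Lu^*|_{-3}\le C\lambda^4\eps^2$ to get
$$
|\partial_\tau\tilde u+L\tilde u|_{-3}\le C(D+\lambda^5\eps^2).
$$
The phase lasts $\lambda^{-5}$, so \eqref{E-Garding} and \eqref{E-L2} yield $|u(\tau_{k+1})|_{-3}\le C\eps^2$.

$\bullet$ \textit{Step 4: Conclusion.} At time $\tau_{k+1}$ we halve the remaining cells. By \eqref{E-jump}, at that time
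$$
|X-Z_{P_{k+1}}|_0\le C\eps_k/\lambda_k,\qquad|X-Z_{P_{k+1}}|_{-3}\le C\eps_k^2 .
$$
The constants do not depend on $k$, while $\eps_k\le C\eps_{k+1}$ and $\lambda_k\to\infty$. Hence $(H_{k+1})$ holds for large $k$. The last assertion follows from the bounds on $|u|_0$ in both phases and from $\|Z-Z_P\|\le C\ell$.
\end{proof}

\subsection{Passing to the limit}

\begin{theo}\label{T-main}
Let $\alpha\in(\frac12,1)$, $K>0$, and let $f_0\in\PP$ be regular. There are times $t_k\downarrow0$ and configurations $(\theta_i^k)\in\R^{2^k}$, defined for all large $k$, with the following property. For every $(\theta_i)\in\R^{2^k}$ such that
\begin{equation}\label{E-ball}
\sum_i\theta_i=\sum_i\theta_i^k,\qquad\max_i|\theta_i-\theta^k_i|\le4^{-k},
\end{equation}
there is $f\in\Sol(f_0)$ such that:
\begin{enumerate}
\item $\rho_{t_k}=2^{-k}\sum_i\delta_{\theta_i}$.
\item $f$ is a cluster solution on $[t,\infty)$ for every $t>0$.
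\item $f_t$ has at most $Ct^{-30/(\kappa\gamma)}$ clusters for $0<t\le t_k$.
\end{enumerate}
Different configurations in \eqref{E-ball} give different measures $\rho_{t_k}$. In particular, $\Sol(f_0)$ contains a continuum of solutions that already differ at arbitrarily small times.
\end{theo}

\begin{proof}
Let $t_k:=-\tau_k$, and let $m_i$ be the midpoints of $P_k$. Define $\theta^k_i:=Z(\tau_k,m_i)+c_k$, with $c_k$ chosen so that the mean of the $\theta_i^k$ equals $\int_0^1(X^*+t_ka)$. Cyclically consecutive points $\theta^k_i$ are at least $c\ell_k$ apart, whereas $4^{-k}=\ell_k^2$. For large $k$, the configurations \eqref{E-ball} thus define separated maps $X(\tau_k)\in\KK_{P_k}$ and pairwise different measures. These maps satisfy \eqref{E-H}, since $\ell^2\le\eps^2$.

Apply Proposition \ref{P-stage} at the stages $k,k+1,\dots$ This defines $X$ on $[\tau_k,0)$, with $|X-Z|_0\to0$ as $\tau\uparrow0$. By \eqref{E-reversed}, $\int_0^1X(\tau)=\int_0^1(X^*-\tau a)$. Since $Z(0)=X^*$, we conclude that $X(\tau)\to X^*$ in $L^2$.

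Set $f_t:=(X(-t),\id)_\#\nu$ for $0<t\le t_k$, and continue it as a cluster solution for $t\ge t_k$. Then (1) and (2) hold, and $W_2(f_t,f_0)\le\|X(-t)-X^*\|\to0$ as $t\downarrow0$. The shifts $t\mapsto f_{t+t_l}$ are cluster solutions that converge to $f$ as $l\to\infty$, so $f\in\Sol(f_0)$. Finally, for $t\in[t_{l+1},t_l]$ there are at most $2^{l+1}$ clusters, and $t\le C2^{-l\kappa\gamma/30}$. This gives (3).
\end{proof}

\begin{cor}\label{C-failure}
Let $\alpha\in(\frac12,1)$, $K>0$, $T>0$, and let $f_0$ be regular. There are two sequences of Filippov solutions of \eqref{E-discrete} and a time $t\in(0,T)$ such that their empirical measures satisfy
$$
\mu_0^N\to f_0,\qquad\tilde\mu_0^N\to f_0,\qquad\lim_{N\to\infty}W_2(\mu^N_t,\tilde\mu_t^N)>0 .
$$
Hence \eqref{E-Dobrushin} has no analogue that is uniform in $N$, with any modulus of continuity. There are also empirical measures that converge to $f_0$ initially and have no limit at time $t$. For identical oscillators, every smooth positive density is the initial value of a continuum of weak solutions in the sense of \cite[Section 7]{Po}.
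\end{cor}

\begin{proof}
Take two solutions from Theorem \ref{T-main} that differ at some $t_k<T$, and apply Corollary \ref{C-particles} to each. Alternating between the two sequences gives a sequence without limit. The last statement follows from Theorems \ref{T-existence} and \ref{T-main}.
\end{proof}

\section{Spontaneous phase synchronization of the incoherent state}\label{S-synchro}

For $\alpha\le\frac12$ the incoherent state is stationary, and by the uniqueness theorems of \cite{Po} no other solution starts from it. In the supercritical regime it can synchronize without any perturbation.

\begin{theo}\label{T-synchro}
Let $\alpha\in(\frac12,1)$. There is $T_\alpha>0$ with the following property. Let $K>0$, let $g$ have finite second moment, and let $f_0=\frac{d\theta}{2\pi}\otimes g$. Then $\Sol(f_0)$ contains the stationary solution. For every $T\ge T_\alpha/K$, it also contains a solution with
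$$
f_t=\delta_{\theta(t)}\otimes g\qquad\text{for all }t\ge T.
$$
\end{theo}

\begin{proof}
Passing to a rotating frame, we may assume $a=0$. Then $X^*=2\pi m$ and $Z=X^*$, so the constants of Section \ref{S-main} depend only on $\alpha$. The equally spaced configurations $Z_{P_k}$ are stationary and converge to $X^*$. This proves the first claim.

Take $k=k_0$ and start the reversed flow in $\KK_{P_k}$ from the map that equals $\pi$ on $[0,1)$. This map represents a single cluster and has the same mean as $X^*$. Since $F(Z_{P_k})=0$ and $\psi\ge c$, the deviation $u=X-Z_{P_k}$ satisfies
$$
\frac12\frac d{d\tau}|u|_0^2=-D\le-c|u|_0^2 .
$$
Thus $|u|_0\le\eps_k^2$ once the flow has run for a time $T'$ that depends only on $\alpha$. Set $T_\alpha:=T'+|\tau_k|$ and start the flow at $\tau=-T$. Then \eqref{E-H} holds, and we conclude as in the proof of Theorem \ref{T-main}.
\end{proof}

\begin{rem}
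Two questions remain open. First, the construction uses finitely many derivatives of the datum, but we do not know whether uniqueness fails at every absolutely continuous datum. Second, the sequences in Corollary \ref{C-failure} are specially designed. For independent samples, Corollary \ref{C-classical} excludes convergence to any positive classical solution of \eqref{E-kinetic} other than the incoherent state. It does not say whether the limit is random, for instance for identical oscillators with independent uniform phases.
\end{rem}

\appendix

\section{Quadrature errors for singular integrands}\label{A-quadrature}

Let $P$ have cells of length $\ell$ or $\ell/2$ and at most $J\ge1$ interfaces. Let $d_i$ be the distance from $m_i$ to the nearest interface, with $d_i=\frac12$ if there is none. Identify $\Sb$ with $(-\frac12,\frac12]$, and for an integrable function $\phi$ set
$$
Q_i[\phi]:=\sum_{j\ne i}\mu_j\,\phi(m_j-m_i)-\int_\Sb\phi .
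$$
The following is an elementary form of the Euler--Maclaurin formula for algebraic singularities.

\begin{lem}\label{L-quadrature}
With $b$ as in \eqref{E-b}, the following estimates hold.
\begin{enumerate}
\item If $\phi(0)=0$, then $|Q_i[\phi]|\le\ell\Var\phi$. If $\phi$ is also Lipschitz on $\Sb$, then $|Q_i[\phi]|\le\ell^2\Var\phi'$.
\item $\big|Q_i[\sgn(s)|s|^{-\gamma}]\big|\le C(\ell+\ell^2d_i^{-1-\gamma})$.
\item $\big|Q_i[|s|^{1-\gamma}]+2b\,\mu_i^{2-\gamma}\big|\le C\ell^2d_i^{-\gamma}$.
\item $\sum_i\mu_id_i^{-\gamma}\le CJ$ and $\sum_i\mu_id_i^{-2-2\gamma}\le CJ\ell^{-1-2\gamma}$.
\end{enumerate}
\end{lem}

\begin{proof}
On a cell of length $\mu$, the error of the midpoint rule is at most $\mu\Var\phi$, and at most $\mu^2\Var\phi'$ if $\phi$ is Lipschitz, with the variations taken over that cell. This gives (1). Assertion (4) follows by summing around each interface, since $d_i\ge\ell/4$.

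For (2) and (3), let $A$ be the largest union of cells that is an arc centered at $m_i$ of radius at most $d_i$. It consists of $2M+1$ cells of length $\mu_i$, and its radius is at least $d_i/3$. The cells outside $A$ contribute at most $C\ell^2\int_{d_i/3}^{1/2}|\phi''|$, except for at most two that touch the antipode of $m_i$. These contribute $O(\ell)$ in (2) and $O(\ell^2)$ in (3).

The cells in $A$ contribute zero in (2), by oddness. In (3) they contribute
$$
2\mu_i^{2-\gamma}\Big(\sum_{j=1}^Mj^{1-\gamma}-\int_0^{M+1/2}s^{1-\gamma}ds\Big)=\mu_i^{2-\gamma}\big(-2b+O((M+1)^{-\gamma})\big).
$$
Indeed, the terms of \eqref{E-b} are $O((j+1)^{-1-\gamma})$, and $\int_M^{M+1/2}s^{1-\gamma}ds-\frac12M^{1-\gamma}=O((M+1)^{-\gamma})$. Since $(M+1)\mu_i\ge d_i/3$, the error is $O(\ell^2d_i^{-\gamma})$.
\end{proof}

\end{document}
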